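\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sts}{\mathsf{STS}}
\newcommand{\mis}{{\min}_{\Sigma}}
\newcommand{\mas}{{\max}_{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Block-Sums in Steiner Systems\\ for Access-Balancing in Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Steiner system governs data placement and its points $0,\dots,n-1$ are popularity ranks, the sum of a block models the load on a server. Dau and Milenkovic constructed Steiner triple systems whose smallest block-sum has the optimal value $n$, but whose largest block-sum is about $8n/3$. For every $n=2^e-1\ge15$ we construct a system with all block-sums in $[n,2n+1]$. Its smallest sum, and the difference and ratio of its extreme sums, are all exactly optimal. For every admissible order we obtain difference at most $n+4$, which is within three of the optimum. We also show that, for all fixed $t<k$, the best smallest sum of an $S(t,k,n)$ is asymptotically given by an extremal problem on $t$-wise independent random variables. It follows that the Dau--Milenkovic bound is asymptotically attained for $t=2$ and every block size, and for $k=t+1$, but not when $t\ge3$ and $k\ge t+9$.
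\end{abstract}

\section{Introduction}

Steiner systems provide data layouts for distributed storage, for instance in fractional repetition codes~\cite{ER}. The points are data chunks and the blocks are servers, so that all servers hold the same volume of data. They need not receive the same traffic, because some chunks are more popular than others. Dau and Milenkovic~\cite{DM} modeled this by labeling the $n$ chunks with their popularity ranks and asking that the sums of the labels in the blocks be well balanced.

Their main theorem states that for every $n\equiv1,3\pmod6$, $n\ge7$, some Steiner triple system has smallest block-sum $n$, the maximum possible. They call such systems MaxMinSum. The largest block-sum in their constructions is about $8n/3$. Among their open problems are to determine the optimal difference and ratio of the extreme sums, and to treat larger blocks.

The closest later work is that of Chee, Colbourn, Dau, Gabrys, Ling, Lusi and Milenkovic~\cite{Chee}. They proved that the difference is at least $n+1$ for $n\ge13$. Using a construction of Schreiber~\cite{Sch} and Wilson~\cite{Wil}, they achieved difference at most $n+7$ for all admissible $n$, and at most $n+4$ when $n-2$ satisfies a number-theoretic condition. On the basis of computations for $n\le27$, they suggested that $n+1$ is the true value. For $k=t+1$ they obtained nearly optimal sums in dense \emph{partial} systems. Brummond~\cite{Bru} found infinite families of resolvable triple and quadruple systems with optimal smallest sum. See also the dissertation of Lusi~\cite{Lusi}.

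This paper makes three contributions.
\begin{itemize}
\item For $n=2^e-1\ge15$ we determine exactly which intervals can contain all block-sums of a triple system (Theorem~\ref{thm:exact}). In particular, there is a MaxMinSum system with difference $n+1$ and ratio $2+1/n$. To our knowledge, this is the first infinite family with optimal difference or optimal ratio.
\item We lower the general bound on the difference from $n+7$ to $n+4$ (Theorem~\ref{thm:all}).
\item We characterize the optimal smallest sum of an $S(t,k,n)$ up to $o(n)$, for all fixed $t$ and $k$ (Theorem~\ref{thm:general}). For $t=2$ it is $(\frac{k-1}2-o(1))n$, which extends the theorem of~\cite{DM} asymptotically to every block size. For $t\ge3$ and $k\ge t+9$ the analogous extension is false.
\end{itemize}
We do not prove that difference $n+1$ is attainable for every admissible $n\ge 13$, and for $k\geq 4$ our constructions are optimal only up to $o(n)$.

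Section~\ref{sec:prelim} collects definitions and bounds. Sections~\ref{sec:exact} and~\ref{sec:all} give the two explicit constructions of triple systems, and Section~\ref{sec:general} treats general parameters. Section~\ref{sec:end} lists open problems.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$, except that random variables described as uniform on $[0,1]$ are real-valued.

\begin{definition}
Let $2\le t<k$. A \emph{Steiner system} $S(t,k,n)$ is a family of $k$-subsets (\emph{blocks}) of $[0,n-1]$ that covers each $t$-subset exactly once. An $S(2,3,n)$ is denoted by $\sts(n)$. The order $n$ is \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$ for all $i\in[0,t-1]$.
\end{definition}

\begin{definition}
The \emph{min-sum} $\mis$ and the \emph{max-sum} $\mas$ of a system are the least and the greatest value of $\sum_{x\in B}x$ over its blocks $B$. Its \emph{difference-sum} is $\mas-\mis$ and its \emph{ratio-sum} is $\mas/\mis$.
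\end{definition}

\begin{proposition}[\cite{DM}]\label{pro:DM}
Every $S(t,k,n)$ has $\mis\le\frac12\big(n(k-t+1)+k(t-2)\big)$. Every $\sts(n)$ has $\mis\le n$ and $\mas\ge2n-3$.
\end{proposition}

The \emph{reversal} $x\mapsto n-1-x$ of an $\sts(n)$ turns a block-sum $s$ into $3n-3-s$.

The lower bound $n+1$ below is due to Chee et al.~\cite{Chee}. Since our optimality claims depend on it, we include a proof. It follows their idea of cutting the point set in half, with a different count inside the halves.

\begin{lemma}\label{lem:pack}
Consider a family of $3$-sets of nonnegative integers, no two sharing a pair, all with sum at most $N\geq 0$. It has at most $(N^2+3)/12$ members.
\end{lemma}
\begin{proof}
Call $x$ low if $3x\le N$, and high otherwise. Call a pair good if its sum is at most $N$ and its two elements are both low or both high. Each member contains a good pair, so it suffices to count good pairs. If $\{x,y\}$ is good, then $N-x-y\ge0$ is of the opposite kind to $x$ and $y$. Thus $\{x,y\}\mapsto\{x,y,N-x-y\}$ injects the good pairs into the $3$-sets of sum $N$. These correspond to the partitions of $N-3$ into at most three parts. Their number is the integer nearest to $N^2/12$, which is at most $(N^2+3)/12$.
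\end{proof}

\begin{proposition}[\cite{Chee}]\label{pro:lower}
For $n\ge13$, every $\sts(n)$ has difference-sum at least $n+1$, and hence ratio-sum at least $2+1/n$.
\end{proposition}
\begin{proof}
Let $n=2h+1$ and suppose that all block-sums lie in $[a,a+n]$. By Proposition~\ref{pro:DM}, $a\in[n-3,n]$. After a reversal if necessary, $a\in\{n-1,n\}$.

A block meeting both $[0,h]$ and $[h+1,2h]$ covers two of the $h(h+1)$ pairs between these sets. So exactly $h(2h+1)/3-h(h+1)/2=h(h-1)/6$ blocks lie inside one of them. Apply Lemma~\ref{lem:pack} to the first set after the substitution $x\mapsto h-x$, and to the second after $x\mapsto x-h-1$. The two values of $N$ are $3h-a$ and $a+n-3h-3$, that is, $(h,h-2)$ or $(h-1,h-1)$. Therefore
\[
2h(h-1)\le h^2+(h-2)^2+6,
\]
which forces $h\le5$, a contradiction. The bound on the ratio-sum follows from $\mis\le n$.
\end{proof}

\section{Existence of MaxMinSum Triple Systems with Minimum Max-Sum}\label{sec:exact}

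We use the classical construction of an $\sts(2v+1)$ from an $\sts(v)$ and a $1$-factorization (see~\cite{CR}). No single range of sums is carried through the recursion. Instead, several neighboring ranges are built from one another.

\begin{definition}
An $\sts(n)$ has \emph{offset} $j$ if all its block-sums lie in $[n-j,\,2n+1-j]$.

A \emph{$1$-factorization of order $m$} colors the pairs of $[0,m-1]$ with colors from $[0,m-2]$ so that each vertex meets each color once. A pair $\{a,b\}$ of color $c$ has \emph{weight} $a+b+c$. The factorization has \emph{offset} $j$ if all weights lie in $[m-j,\,2m-j]$.
\end{definition}

Reversal turns an $\sts(n)$ of offset $j$ into one of offset $4-j$. The substitution $a\mapsto m-1-a$, $c\mapsto m-2-c$ does the same for $1$-factorizations.

\medskip
\textbf{The Doubling Construction.} Take an $\sts(m-1)$ and a $1$-factorization of order $m$, and let $n=2m-1$. The points are $p_0,\dots,p_{m-2}$ and $q_0,\dots,q_{m-1}$. The following blocks form a Steiner triple system.
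\begin{itemize}
\item Type 1: $\{p_x,p_y,p_z\}$, for each block $\{x,y,z\}$ of the $\sts(m-1)$.
\item Type 2: $\{q_a,q_b,p_c\}$, for each pair $\{a,b\}$, where $c$ is its color.
\end{itemize}

\textbf{The Interleaving Mappings.} We use two bijections from these points to $[0,n-1]$:
\begin{align*}
\pi_1&:\quad p_x\mapsto2x+1,\qquad q_a\mapsto2a;\\
\pi_2&:\quad p_x\mapsto2x,\qquad q_a\mapsto2a+1\ \ (a\le m-2),\qquad q_{m-1}\mapsto2m-2.
\end{align*}

\begin{example}
Let $m=4$. Give the pairs $03,12$ color $0$, the pairs $02,13$ color $1$, and the pairs $01,23$ color $2$. This factorization has offset $1$. With $\pi_1$ we obtain the blocks
\[
\{1,3,5\},\ \{0,6,1\},\ \{2,4,1\},\ \{0,4,3\},\ \{2,6,3\},\ \{0,2,5\},\ \{4,6,5\},
\]
whose sums lie in $[7,15]$.
\end{example}

\begin{theorem}\label{thm:exact}
Let $n=2^e-1\ge15$, and let $\alpha,\beta$ be integers. There is an $\sts(n)$ with all block-sums in $[\alpha,\beta]$ if and only if
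\[
\alpha\le n,\qquad \beta\ge2n-3,\qquad \beta-\alpha\ge n+1.
\]
In particular, some $\sts(n)$ has min-sum $n$ and max-sum $2n+1$. Its min-sum, difference-sum and ratio-sum are all optimal.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:fact}
If $m\ge2$ is a power of two, there are $1$-factorizations of order $m$ with offsets $1$, $2$ and $3$.
\end{lemma}
\begin{proof}
For $m=2$ the only weight is $1$, which fits all three offsets. Assume the claim for $m$. For $a,b\in[0,m-1]$, let $c(a,b)\in[0,m-1]$ be the residue of $-1-a-b$ modulo $m$. Then $c(\cdot,\cdot)$ is a Latin square, and $a+b+c(a,b)\in\{m-1,2m-1\}$. We now color the pairs of $[0,2m-1]$. Below, $w$ denotes the weight of $\{a,b\}$ in the factorization of order $m$ being used.

\emph{Offset $1$.} We need weights in $[2m-1,4m-1]$.
\begin{itemize}
\item If $\{a,b\}$ has color $c$ in the factorization of offset $1$, give $\{2a,2b\}$ color $2c+1$. Its weight is $2w+1$, with $w\in[m-1,2m-1]$.
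\item If $\{a,b\}$ has color $c$ in the factorization of offset $2$, give $\{2a+1,2b+1\}$ color $2c+1$. Its weight is $2w+3$, with $w\in[m-2,2m-2]$.
\item Give $\{2a,2b+1\}$ color $2c(a,b)$. Its weight is $2m-1$ or $4m-1$.
\end{itemize}

\emph{Offset $2$.} We need weights in $[2m-2,4m-2]$.
\begin{itemize}
\item If $\{a,b\}$ has color $c$ in the factorization of offset $2$, give $\{2a,2b\}$ color $2c+2$. Its weight is $2w+2$, with $w\in[m-2,2m-2]$.
\item If $\{a,b\}$ has color $c$ in the factorization of offset $3$, give $\{2a+1,2b+1\}$ color $2c+2$. Its weight is $2w+4$, with $w\in[m-3,2m-3]$.
\item If $c(a,b)\ge1$, give $\{2a,2b+1\}$ color $2c(a,b)-1$. Its weight is $2m-2$ or $4m-2$. If $c(a,b)=0$, give it color $0$. Then $a+b=m-1$ and the weight is $2m-1$.
\end{itemize}

In both cases all weights are in range, and each vertex meets each color of $[0,2m-2]$ once. Offset $3$ follows from offset $1$ by the substitution noted above.
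\end{proof}

\begin{lemma}\label{lem:double}
If $m\ge2$ is a power of two, there are systems $\sts(m-1)$ with offsets $0$, $1$ and $2$.
\end{lemma}
\begin{proof}
The $\sts(1)$ has no blocks, so it has every offset. Assume the claim for $m$, and let $n=2m-1$. We apply the Doubling Construction, writing $s$ for a block-sum of the $\sts(m-1)$ and $w$ for a weight of the factorization.

For $j\in\{1,2\}$, take both ingredients with offset $j$ and use $\pi_1$. The new block-sums are $2s+3$ and $2w+1$, where $s\in[m-1-j,2m-1-j]$ and $w\in[m-j,2m-j]$. They all lie in $[n+2-2j,\,2n+3-2j]$. This gives offsets $0$ and $2$.

Next take an $\sts(m-1)$ of offset $0$ and a factorization of offset $2$, and use $\pi_2$. Blocks of Type~1 have sum $2s\in[n-1,2n]$. Blocks of Type~2 that avoid $q_{m-1}$ have sum $2w+2\in[n-1,2n]$. Blocks containing $q_{m-1}$ have $w\ge m-1$, so their sum $2w+1$ lies in $[n,2n-1]$. This gives offset $1$.
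\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The conditions are necessary by Propositions~\ref{pro:DM} and~\ref{pro:lower}. If they hold, then $[\alpha,\beta]$ contains $[n-j,2n+1-j]$ for $j=\min(n-\alpha,4)$. Lemma~\ref{lem:double} and reversal supply all offsets from $0$ to $4$. By the same two propositions, a system of offset $0$ has the stated optimal values.
\end{proof}

\section{Difference-Sum of Triple Systems of Arbitrary Order}\label{sec:all}

As in~\cite{Chee}, we start from the zero-sum triples of $\mathbb Z_{n-2}$, completed in the manner of Schreiber and Wilson~\cite{Sch,Wil}. The improvement comes from labeling the three added points near $n/6$, $n/3$ and $n/2$, and choosing the completion to suit these labels.

\medskip
\textbf{The Zero-Sum Construction.} Let $n\equiv1,3\pmod6$, $n\ge7$, and put $m=n-2$, so that $\gcd(m,6)=1$. Identify $\mathbb Z_m\setminus\{0\}$ with $[1,m-1]$, and let $\|x\|=\min(x,m-x)$. The \emph{level} of $x$ is the least $i\ge0$ with $2^i\|x\|>m/3$. Define
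\[
\chi(x)=\begin{cases}
\infty_3,&\text{if the level of $x$ is $0$},\\
\infty_2,&\text{if it is odd},\\
\infty_1,&\text{if it is even and positive}.
\end{cases}
\]
Lemma~\ref{lem:sts} shows that $\chi(x)\ne\chi(-x/2)$, where the division is in $\mathbb Z_m$. Let $\psi(x)$ be the remaining element of $\{\infty_1,\infty_2,\infty_3\}$. The point set is $[1,m-1]\cup\{\infty_1,\infty_2,\infty_3\}$, and the blocks are as follows.
\begin{itemize}
\item Type 1: $\{x,y,z\}$, for distinct $x,y,z\in[1,m-1]$ with $x+y+z\equiv0\pmod m$.
\item Type 2: $\{x,\,-2x,\,\chi(x)\}$, for $x\in[1,m-1]$.
\item Type 3: $\{x,\,-x,\,\psi(x)\}$, for $x\in[1,(m-1)/2]$.
\item Type 4: $\{\infty_1,\infty_2,\infty_3\}$.
\end{itemize}

\textbf{The Threshold Mapping.} Let $\varphi(x)=\min(\lfloor6x/m\rfloor,3)$, and set
\[
\pi(x)=x-1+\varphi(x),\qquad \pi(\infty_1)=\lfloor m/6\rfloor,\qquad \pi(\infty_2)=\lfloor m/3\rfloor+1,\qquad \pi(\infty_3)=(m+3)/2.
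\]
This lists $1,\dots,m-1$ in order and inserts the new points at $m/6$, $m/3$ and $m/2$. It is therefore a bijection onto $[0,n-1]$.

\begin{example}
For $n=13$, the labeled blocks are the following. Their sums lie in $[12,28]$.
\begin{align*}
\text{Type 1: }&\{0,2,10\},\{0,3,9\},\{0,5,8\},\{2,3,8\},\{2,5,6\},\\
&\{3,11,12\},\{5,10,12\},\{6,9,12\},\{6,10,11\},\{8,9,11\},\\
\text{Type 2: }&\{0,11,1\},\{2,9,4\},\{3,6,4\},\{5,3,7\},\{6,0,7\},\\
&\{8,12,7\},\{9,10,7\},\{10,8,4\},\{11,5,4\},\{12,2,1\},\\
\text{Types 3, 4: }&\{0,12,4\},\{2,11,7\},\{3,10,1\},\{5,9,1\},\{6,8,1\},\{1,4,7\}.
\end{align*}
\end{example}

\begin{theorem}\label{thm:all}
For every $n\equiv1,3\pmod6$ with $n\ge7$, there is an $\sts(n)$ with all block-sums in $[n-2,2n+2]$. Hence, for admissible $n\ge13$, the least difference-sum lies between $n+1$ and $n+4$.
\end{theorem}

\begin{lemma}\label{lem:sts}
We have $\chi(-2x)\ne\chi(x)$ for all $x$, and the blocks above form a Steiner triple system.
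\end{lemma}
\begin{proof}
If $x$ has level $0$, then $\|2x\|=m-2\|x\|<m/3$, so $-2x$ has positive level. If $x$ has level $1$, then $m/3<2\|x\|<2m/3$, so $-2x$ has level $0$. If $x$ has level $i\ge2$, then $\|2x\|=2\|x\|$, so $-2x$ has level $i-1$. In each case $\chi$ changes.

A pair $\{x,y\}\subseteq[1,m-1]$ lies in a block of Type~1 unless $y=-2x$, $x=-2y$ or $y=-x$. These exceptions are mutually exclusive because $\gcd(m,6)=1$, and they give exactly the pairs covered by Types~2 and~3. Since $\psi(-x)=\psi(x)$, each $x$ appears once with each of $\chi(x)$, $\chi(-x/2)$ and $\psi(x)$. These are the three new points.
\end{proof}

\begin{lemma}\label{lem:sums}
Under $\pi$, every block-sum lies in $[m,2m+6]$.
\end{lemma}
\begin{proof}
\emph{Type 1.} Here $x+y+z\in\{m,2m\}$, and the block-sum is $x+y+z-3+\Phi$ with $\Phi=\varphi(x)+\varphi(y)+\varphi(z)\le9$. We need $\Phi\ge3$. This is clear if some term equals $3$. Otherwise $\Phi>6(x+y+z)/m-3\ge3$.

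\emph{Type 2.} Let $y\in[1,m-1]$ represent $-2x$. Then $x+y=m-x$ if $x<m/2$, and $x+y=2m-x$ if $x>m/2$. So the block-sum is at most $(3m-1)/2+4+(m+3)/2=2m+5$.

For the lower bound, if $x>m/2$ then already $\pi(x)+\pi(y)\ge x+y+1>m$. If $x<m/2$, then $y=m-2x$ and $\pi(x)+\pi(y)\ge m-x-2+\varphi(y)$. It remains to check that $\pi(\chi(x))+\varphi(y)\ge x+2$.
\begin{itemize}
\item If $\chi(x)=\infty_1$, then $x<m/6$, so $\pi(\infty_1)\ge x$ and $\varphi(y)=3$.
\item If $\chi(x)=\infty_2$, then $x<m/3$, so $\pi(\infty_2)\ge x+1$ and $\varphi(y)\ge2$.
\item If $\chi(x)=\infty_3$, then $\pi(\infty_3)\ge x+2$.
\end{itemize}

\emph{Type 3.} We have $\pi(x)+\pi(m-x)\in[m+1,m+3]$, and the third label lies in $[0,(m+3)/2]$.

\emph{Type 4.} The sum is $m+2$ if $m\equiv1\pmod6$, and $m+1$ if $m\equiv5\pmod6$.
\end{proof}

Theorem~\ref{thm:all} follows from Lemmas~\ref{lem:sts} and~\ref{lem:sums} and Proposition~\ref{pro:lower}.

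\section{Min-Sum of Steiner Systems with Arbitrary Block Size}\label{sec:general}

Steiner systems exist for all large admissible orders~\cite{Kee,GKLO}. For such $n$, let $M(t,k,n)$ be the largest min-sum of an $S(t,k,n)$.

\begin{definition}
Let $\mu(t,k)$ be the supremum of the reals $s$ for which there exist $t$-wise independent random variables $X_1,\dots,X_k$, each uniform on $[0,1]$, with $X_1+\dots+X_k\ge s$ almost surely.
\end{definition}

The joint laws of such variables form a weakly compact set, so the supremum is attained.

\begin{theorem}\label{thm:general}
Fix $2\le t<k$. As $n\to\infty$ through admissible orders,
\[
M(t,k,n)=\big(\mu(t,k)+o(1)\big)\,n.
\]
Moreover:
\begin{enumerate}
\item[(i)] $\mu(2,k)=(k-1)/2$ for all $k\ge3$;
\item[(ii)] $\mu(t,t+1)=1$ for all $t\ge2$;
\item[(iii)] $\mu(t,k)<(k-t+1)/2$ whenever $t\ge3$ and $k\ge t+9$.
\end{enumerate}
Thus the bound of Proposition~\ref{pro:DM} is asymptotically attained in cases (i) and (ii), and is missed by a positive multiple of $n$ in case (iii).
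\end{theorem}

We use the main decomposition theorem of Glock, K\"uhn, Lo and Osthus~\cite[Section~4]{GKLO}. A \emph{complex} $G$ is a family of sets closed under taking subsets. The \emph{link} $G(F)$ consists of the sets $S$ disjoint from $F$ with $S\cup F\in G$. We state the case in which all $t$-sets belong to $G$. In that case the extendability condition in their definition of a supercomplex is automatic for small $\xi$.

\begin{proposition}[\cite{GKLO}]\label{pro:GKLO}
For all $t<k$ and $\xi>0$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $n\ge n_0$ be admissible, and let $G$ be a complex on $[0,n-1]$ containing all $t$-sets. Suppose that for every $i\in[0,t]$ and every family $\F$ of $i$-sets with $1\le|\F|\le2^i$, the complex $L=\bigcap_{F\in\F}G(F)$, on the $N$ points outside $\bigcup\F$, contains a family $Y$ of $(k-i)$-sets such that:
\begin{enumerate}
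\item[(R)] for some $d\ge\xi$, every $(t-i)$-set of these points lies in $(d\pm\varepsilon)N^{k-t}$ members of $Y$;
\item[(D)] every $(t-i)$-set of these points lies in at least $\xi N^{k-i}$ sets of $L$ of size $k+t-2i$ all of whose $(k-i)$-subsets are in $Y$.
\end{enumerate}
Then there is an $S(t,k,n)$ whose blocks belong to $G$.
\end{proposition}

Let $q\ge2$. Call a probability distribution on $[0,q-1]^k$ \emph{$t$-uniform} if its projection to any $t$ coordinates is uniform. Write $|a|$ for the sum of the coordinates of $a$. The next lemma shows that, at a small cost in the sum, every permitted vector can be given positive probability.

\begin{lemma}\label{lem:full}
If some $t$-uniform distribution $\nu_0$ is supported on $\{a:|a|\ge s+k\}$, then some $t$-uniform distribution $\nu$, invariant under permuting coordinates, has support exactly $A=\{a:|a|\ge s\}$.
\end{lemma}
\begin{proof}
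Sample from $\nu_0$. Independently for each coordinate, add a uniform element of $\{-1,0,1\}$, canceling the step if it leaves $[0,q-1]$. This step preserves the uniform distribution, so the resulting law $\nu_1$ is $t$-uniform. Its support lies in $A$ and contains every vector within $\ell_\infty$-distance $1$ of $\supp\nu_0$.

Let $V_j$ be the span of the real functions on $[0,q-1]^k$ that depend on at most $j$ coordinates. We claim that any $f\in V_t$ vanishing on $\supp\nu_1$ is zero. Suppose that $f\in V_j$, where $1\le j\le t$. Write $f=\sum_{|I|\le j}f_I$, where $f_I$ depends only on $a_I=(a_i)_{i\in I}$ and vanishes if $a_i=0$ for some $i\in I$.

For $|I|=j$, let $D_I$ be the product of the forward difference operators in the coordinates of $I$. Then $D_If=D_If_I$ depends only on $a_I$. By $t$-uniformity, every $a_I\in[0,q-2]^I$ extends to some $a\in\supp\nu_0$. For this $a$, the difference $D_If(a)$ involves only points of $\supp\nu_1$, so it is zero. Hence $D_If_I\equiv0$, and $f_I=0$ by telescoping. Thus $f\in V_{j-1}$. Repeating the argument shows that $f$ is constant, and therefore zero.

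By the claim, evaluations at points of $\supp\nu_1$ span the dual of $V_t$. So for each $b\in A$ there is a signed measure $\sigma_b$ on $\supp\nu_1$ with the same $t$-dimensional marginals as the point mass $\delta_b$. For small $\eta>0$, the measure $\nu_1+\eta\sum_{b\in A}(\delta_b-\sigma_b)$ is a $t$-uniform distribution with support $A$. Average it over all permutations of the coordinates.
\end{proof}

\begin{lemma}\label{lem:limit}
$M(t,k,n)/n\to\mu(t,k)$ along admissible orders.
\end{lemma}
\begin{proof}
Write $\mu=\mu(t,k)$. Take a uniformly random block of an optimal system, list it in random order, and divide by $n$. Any $t$ coordinates form a uniformly random tuple of distinct multiples of $1/n$ in $[0,1)$. Every weak limit of these laws is therefore $t$-wise independent with uniform marginals. This gives $\limsup M(t,k,n)/n\le\mu$.

For the converse, fix $q\ge2$ and let $s=\lceil q\mu\rceil-2k$. If $X_1,\dots,X_k$ attain $\mu$, then $(\lfloor qX_i\rfloor)_i$ is $t$-uniform and has sum at least $s+k$. Let $\nu$ be given by Lemma~\ref{lem:full}. Its support contains a vector with $t$ zeros, so
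\begin{equation}\label{eq:top}
s\le(k-t)(q-1).
\end{equation}
For $x\in[0,n-1]$ let $\tau(x)=\lfloor qx/n\rfloor$, and for a set $S$ let $\tau(S)$ list these values in any order. Call a $k$-set $B$ \emph{allowed} if $|\tau(B)|\ge s$. An allowed set has sum at least $sn/q\ge(\mu-2k/q)n$. Let $G$ consist of the sets all of whose $k$-subsets are allowed. Since $q$ is arbitrary, it suffices to verify the hypotheses of Proposition~\ref{pro:GKLO} for some $\xi>0$ independent of $n$, every fixed $\varepsilon>0$, and all large $n$.

Fix $i$ and $\F$, and choose $F_0\in\F$ with $|\tau(F_0)|$ least. A $(k-i)$-set $S$ outside $\bigcup\F$ belongs to $L$ exactly when $F_0\cup S$ is allowed, that is, when $\nu(\tau(F_0),\tau(S))>0$. Put each such $S$ into $Y$ independently with probability $\nu(\tau(F_0),\tau(S))$. Let $E$ be a $(t-i)$-set outside $\bigcup\F$.

\emph{Condition (R).} Each value of $\tau$ is taken $n/q+O(1)$ times, and $N=n-O(1)$. The expected number of members of $Y$ containing $E$ is therefore
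\[
\frac{(n/q)^{k-t}}{(k-t)!}\sum_{a\in[0,q-1]^{k-t}}\nu\big(\tau(F_0),\tau(E),a\big)+O(n^{k-t-1})=\big(d+o(1)\big)N^{k-t}.
\]
Here $d=q^{-k}/(k-t)!$, because the sum equals $q^{-t}$ by $t$-uniformity. By Hoeffding's inequality, (R) fails at $E$ with probability $e^{-\Omega(n)}$.

\emph{Condition (D).} Let $Z$ range over the $(k-i)$-sets outside $E\cup\bigcup\F$ on which $\tau=q-1$. For $F\in\F$, each $k$-subset of $F\cup E\cup Z$ has at least $k-t$ points in $Z$, so it is allowed by~\eqref{eq:top}. Thus $E\cup Z\in L$. Let $W$ count the sets $Z$ for which all $(k-i)$-subsets of $E\cup Z$ are in $Y$. Each $Z$ is counted with probability at least $p^{2^{k+t}}$, where $p$ is the least positive value of $\nu$. Hence $\E W\ge2\xi N^{k-i}$ for some $\xi\in(0,d]$ depending only on $\nu$.

A $(k-i)$-set $S$ has $j=|S\setminus E|\ge k-t\geq1$. Its membership in $Y$ affects $W$ by at most $n^{k-i-j}$, and there are $O(n^j)$ sets $S$ for each $j$. The squares of these effects sum to $O(n^{2(k-i)-1})$. By the bounded differences inequality~\cite{McD}, $W<\xi N^{k-i}$ with probability $e^{-\Omega(n)}$.

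A union bound over the $O(n^t)$ sets $E$ shows that a suitable $Y$ exists.
\end{proof}

Proposition~\ref{pro:DM} and Lemma~\ref{lem:limit} give $\mu(t,k)\le(k-t+1)/2$. We now decide when equality holds in the stated cases.

\begin{lemma}\label{lem:pairwise}
$\mu(2,k)=(k-1)/2$ for all $k\ge3$.
\end{lemma}
\begin{proof}
It suffices to find, for some $q$, a $2$-uniform distribution supported on $|a|\ge(k-1)(q-1)/2$. Indeed, take independent samples $a^{(1)},a^{(2)},\dots$ from it and put $X_i=\sum_{j\ge1}a_i^{(j)}q^{-j}$. The $X_i$ are pairwise independent and uniform, and their sum is at least $(k-1)/2$.

\textbf{Case 1: $k$ odd.} Let $q=2$ and use the following well-known distribution. With probability $1/(k+1)$ take the all-ones vector, and otherwise take a uniformly random vector of weight $(k-1)/2$. Then $\Pr(a_1=1)=1/2$ and $\Pr(a_1=a_2=1)=1/4$.

\textbf{Case 2: $k=4$.} Let $q=3$. Take a random permutation of $(2,2,2,2)$, $(1,1,1,2)$ or $(0,0,1,2)$, with respective probabilities $1/9$, $2/9$ and $2/3$. Each ordered pair of values then has probability $1/9$ on any two coordinates.

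\textbf{Case 3: $k\ge6$ even.} Let $q=3$, and let $u_0,u_1,u_2$ count the coordinates equal to $0,1,2$. We need $z:=u_2-u_0+1=|a|-(k-1)\ge0$. We choose a law for the counts and then order the coordinates at random. The result is $2$-uniform if each polynomial of degree at most two in the counts has the same mean as it has for independent uniform coordinates. Denote the latter mean by $\E_0$. On the plane $u_0+u_1+u_2=k$, these polynomials are spanned by $1$, $u_1$, $u_1^2$, $z$, $zu_1$ and $zu_0$. We have
\begin{equation}\label{eq:mom}
\E_0z=1,\qquad\E_0(zu_1)=k/3,\qquad\E_0(zu_0)=0,
\end{equation}
and $u_1$ has mean $k/3$ and variance $2k/9$ under $\E_0$.

Let $U$ be a random variable on $\{\lfloor k/3\rfloor,\lceil k/3\rceil\}$ with mean $k/3$. Give the count vector $(0,u,k-u)$, for which $z=k+1-u$, mass $\Pr(U=u)/(k+1-u)$. This matches the three moments in~\eqref{eq:mom}. All remaining mass will go to count vectors with $z=0$, of which there is one for each $u_1\in\{1,3,\dots,k-1\}$. We need nonnegative masses on these values that integrate every quadratic $f$ to
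\[
\Lambda(f)=\E_0f(u_1)-\E\,\frac{f(U)}{k+1-U}.
\]
The vectors $(1,u,u^2)$, $u=1,3,\dots,k-1$, generate the cone over a convex polygon inscribed in a parabola. Its facets correspond to
\[
f_c(u)=(u-c)^2-1\quad(c=2,4,\dots,k-2),\qquad g(u)=(u-1)(k-1-u).
\]
So the masses exist provided that $\Lambda(f_c)\ge0$ and $\Lambda(g)\ge0$. Now $k+1-U\ge5$, $\operatorname{Var}U\le1/4$, $g(U)\ge0$, and $g$ is concave. With $y=c-k/3$, we obtain
\begin{align*}
\Lambda(f_c)&\ge\frac{2k}9+y^2-1-\frac{y^2+1/4}5>0,\\
\Lambda(g)&\ge\frac45\,g(k/3)-\frac{2k}9\ge\frac{2k}5-\frac{2k}9>0,
\end{align*}
where we used $g(k/3)=(k/3-1)(2k/3-1)\ge k/2$ for $k\ge6$.
\end{proof}

\begin{lemma}\label{lem:fail}
If $t\ge3$ and $k\ge t+9$, then $\mu(t,k)<(k-t+1)/2$.
\end{lemma}
\begin{proof}
Take variables attaining $\mu(t,k)$. For almost every $x$, conditionally on $X_k=x$, the other variables are $(t-1)$-wise independent and uniform, with sum at least $\mu(t,k)-x$. Letting $x\to0$ gives $\mu(t,k)\le\mu(t-1,k-1)$. It therefore suffices to treat $t=3$ and $k\ge12$.

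Suppose that $X_1,\dots,X_k$ are $3$-wise independent and uniform, with $Z=\sum_iX_i-(k-2)/2\ge0$. For $i\ne j$,
\[
\E(Z\mid X_i)=X_i+\tfrac12,\qquad\E(Z\mid X_i,X_j)=X_i+X_j.
\]
Let $g(x)=(x+\frac12)^{-1}-1$ and $c=\ln3-1$. Direct integration over $[0,1]$ gives
\[
\int g=c,\qquad\int xg=-\frac c2,\qquad\int\big(x+\tfrac12\big)g^2=c.
\]
Hence $\E[Zg(X_i)^2]=c$ and $\E[Zg(X_i)g(X_j)]=-c^2$, so that
\[
0\le\E\Big[Z\Big(\sum_ig(X_i)\Big)^2\Big]=kc\,\big(1-(k-1)c\big).
\]
This is false for $k\ge12$, because $c>0.098$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:limit}, \ref{lem:pairwise} and~\ref{lem:fail} give everything except (ii). For (ii) we use the continuous form of the modular packings of~\cite{Chee}. Take independent uniform $X_1,\dots,X_t$ with sum $S$, and put $X_{t+1}=\lceil S\rceil-S$. Any $t$ of these variables are independent and uniform, and their total is almost surely a positive integer.
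\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}

For triple systems, all four point-labeling metrics of~\cite{DM} are now determined at the orders $2^e-1\ge15$, and the difference-sum is known to within three at every order. For general Steiner systems, the leading term of the optimal min-sum is a question about $t$-wise independence alone. The following problems remain open.
\begin{enumerate}
\item Is the least difference-sum equal to $n+1$ for every admissible $n\ge13$, as suggested in~\cite{Chee}? Our recursion halves $n+1$ at each step and does not reach the other orders.
\item Is there, for every admissible $n$, an $\sts(n)$ with min-sum exactly $n$ and max-sum $2n+O(1)$? Theorem~\ref{thm:all} guarantees only min-sum at least $n-2$.
\item Is $M(2,k,n)=\lfloor(k-1)n/2\rfloor$ for every $k\ge4$ and all large admissible $n$?
\item What is $\mu(t,k)$ for $t\ge3$ and $k\geq t+2$? In particular, when does it equal $(k-t+1)/2$ in the undecided range $2\le k-t\le8$?
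\end{enumerate}

\end{document}
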